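# A short proof of exponential tails and mixing for interference queueing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Sankararaman proved that the minimal stationary distribution of the interference queueing network on $\mathbb Z^d$ has exponential tails and is spatially mixing. We give short, self-contained proofs of both theorems, for the whole stability range and for interference of unbounded range. The exponential moment bound follows from one test function at one site, a two-case inequality, and Jensen's inequality. It uses no earlier stability or moment result.

## 1. Model and results

Let $(a_j)_{j\in\mathbb Z^d}$ be nonnegative, with $a_0=1$ and $A:=\sum_j a_j<\infty$. For a configuration $x$ of queue lengths, put
$$
I_i(x)=\sum_j a_jx_{i-j},\qquad R_i(x)=\frac{x_i}{I_i(x)}\in[0,1],
$$
where $0/0=0$. Queue $i$ gains a customer at rate $\lambda$ and loses one at rate $R_i(x)$. We write $\rho=\lambda A$.

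The network is driven by i.i.d. noise $\omega_i=(\mathcal A_i,\mathcal D_i)$, $i\in\mathbb Z^d$. Here $\mathcal A_i$ is a Poisson process of arrival times on $\mathbb R$ with rate $\lambda$, and $\mathcal D_i$ is an independent Poisson process of unit intensity on $\mathbb R\times[0,1]$. An atom $(\tau,u)$ of $\mathcal D_i$ causes a departure from queue $i$ exactly when $u\le R_i(x)$, where $x$ is the state just before time $\tau$.

Let $X^s(t)$, $t\ge s$, be the network started empty at time $s$. It has two basic properties.

* **(P1)** $X^s(t)$ is a measurable function of the noise during $(s,t]$, and the construction commutes with shifts in space and time.
* **(P2)** If $s'\le s\le t$, then $X^{s'}(t)\ge X^s(t)$ coordinatewise.

These are part of the standard set-up in [1, 2]. For completeness they are proved in the appendix. As in [1, 2], the *minimal stationary solution* is defined by
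$$
X(t)=\lim_{s\to-\infty}X^s(t).
$$
We do not assume that this limit is finite. By (P1), its law $\mu$ does not depend on $t$ and is invariant under the translations $(T_vx)_i=x_{i+v}$.

**Theorem 1 (exponential tails).** *Let $0<\lambda<1/A$ and $0<c<\log(1/\rho)$. Choose any $r$ with $\lambda e^c<r<1/A$. Then, for all $i$ and $t$,*
$$
\mathbb E\,e^{cX_i(t)}\le C:=\Big(\frac{r}{r-\lambda e^c}\Big)^{1/(1-rA)}. \tag{1}
$$
*Moreover, there are $c_1,c_2,x_0>0$ such that, for all $i$, $t$ and $x\ge x_0$,*
$$
e^{-c_1x}\le \mathbb P(X_i(t)\ge x)\le e^{-c_2x}. \tag{2}
$$

**Theorem 2 (mixing).** *Let $0\le\lambda<1/A$ and $X=X(0)$. For all $f,g\in L^2(\mu)$,*
$$
\mathbb E[f(X)\,g(T_vX)]\longrightarrow \mathbb E f(X)\;\mathbb E g(X)\qquad\text{as }\|v\|_\infty\to\infty. \tag{3}
$$
*In particular, $\mu$ is strongly mixing along every coordinate axis and is ergodic under translations.*

These statements contain the two main theorems of Banerjee and Sankararaman [2]. Their Theorem 2.1 asserts (2) and the finiteness of $\mathbb Ee^{cX_i(t)}$ for small $c$. Their Theorem 2.3 is Theorem 2 with $f,g$ depending on finitely many coordinates and $v$ on a coordinate axis.

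## 2. Previous work and what is new

Sankararaman, Baccelli and Foss [1] introduced the model, with $a_j=a_{-j}$. Using Loynes's backward construction [6], they proved that $X_i(t)$ is finite when $\rho<1$, with mean $\lambda/(1-\rho)$. Shneer and Stolyar [3] proved that the second moment is finite in the same range. Both arguments pass through stationary networks on finite tori.

Exponential tails were proved in [2], and I know of no simpler proof in the literature. That proof has four stages:

1. It introduces three auxiliary systems: one with truncated interference, one on a torus, and one in a box.
2. It imports from [1] the stability of the torus system, the finiteness of all its moments, and two convergence results for the stationary approximations.
3. It proves an inequality for service rates summed over the torus, and deduces a binomial recursion for all polynomial moments.
4. It sums the recursion into an exponential series and removes the truncations.

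The mixing proof in [2] uses further auxiliary systems, in which a growing slab of queues is kept empty.

**The new contribution is the proof of (1), which needs none of these four stages.** We work with the infinite network started empty, where all exponential moments are finite at each finite time. A queue is either served at rate at least $r$, or its length is at most $rA$ times the weighted average of the queues around it. Since $rA<1$, the second case contributes at most the sublinear power $m^{rA}$ to the exponential moment $m$. This forces $m$ to stay bounded.

The argument also gives more than [2]:

* It proves stability for $\rho<1$, rather than using it.
* It does not need the symmetry $a_j=a_{-j}$, and it extends to inhomogeneous networks (Section 5).
* It covers every $c<\log(1/\rho)$. The proof in [2] requires $ce^c<(1-\rho)/(A(1+\lambda))$, a strictly smaller range.

The remaining ingredients are known. Exponential test functions are classical in drift analysis; see Hajek [5]. Shneer and Stolyar [4] use a related observation for fluid limits: a longest queue is served fast. The lower bound in (2) is the $M/M/1$ comparison from [2]. For Theorem 2, we point out that the textbook proof that factors of i.i.d. fields are mixing applies directly.

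## 3. Proof of Theorem 1

Let $\xi(t)=X^0(t)$ be the network started empty at time $0$, and put
$$
m(t)=\mathbb E\,e^{c\xi_0(t)}.
$$
This is finite, because $\xi_0(t)$ is at most the Poisson variable $\mathcal A_0(0,t]$. By (P1), all the $\xi_i(t)$ have the same law, and $\xi(t)$ has the law of $X^{-t}(0)$. By (P2) and monotone convergence, $m(t)$ therefore increases to $\mathbb Ee^{cX_0(0)}$ as $t\to\infty$. To prove (1), it suffices to show that $m(t)\le C$ for almost every $t$.

Write $R=R_0(\xi(t))$ and $I=I_0(\xi(t))$, and omit $t$ from the notation. Note that $\mathbb EI\le A\lambda t<\infty$.

**Step 1: the drift is nonnegative.** Queue $0$ jumps up at rate $\lambda$ and down at rate $R$. By the compensation formula for Poisson processes, $m$ is locally absolutely continuous and, for almost every $t$,
$$
m'=\lambda(e^c-1)\,m-(1-e^{-c})\,\mathbb E\big[Re^{c\xi_0}\big].
$$
The Poisson bound on $\xi_0$ supplies the required integrability. Since $m$ is nondecreasing, $m'\ge0$, so
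$$
\mathbb E\big[Re^{c\xi_0}\big]\le\lambda e^c\,m. \tag{4}
$$

**Step 2: the queue is fast or relatively short.** We have, pointwise,
$$
Re^{c\xi_0}\ge r\big(e^{c\xi_0}-e^{crI}\big). \tag{5}
$$
Indeed, if $\xi_0>rI$, then $R>r$. If $\xi_0\le rI$, the right side is nonpositive.

**Step 3: the second case is of lower order.** Apply Jensen's inequality twice, first to the concave map $y\mapsto y^{rA}$ and then to the exponential with the probability weights $a_j/A$:
$$
\mathbb E\,e^{crI}\le\big(\mathbb E\,e^{cI/A}\big)^{rA}\le\Big(\sum_j\frac{a_j}{A}\,\mathbb E\,e^{c\xi_{-j}}\Big)^{rA}=m^{rA}. \tag{6}
$$

Together, (4), (5) and (6) give
$$
\lambda e^c\,m\ge r\,(m-m^{rA}),\qquad\text{that is,}\qquad m^{1-rA}\le\frac{r}{r-\lambda e^c}.
$$
This proves (1).

**The tail bounds.** Let $Q(t)$ be the queue that starts empty at time $0$, has arrivals $\mathcal A_0$, and loses a customer, if it has one, at *every* atom of $\mathcal D_0$. Induction over the atoms gives $Q(t)\le\xi_0(t)$. Now $Q$ is an $M/M/1$ queue with load $\lambda<1$, so $\mathbb P(Q(t)\ge k)\to\lambda^k$ for each integer $k\ge0$. Combining this with (1) and Markov's inequality gives
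$$
\lambda^{\lceil x\rceil}\le\mathbb P(X_i(t)\ge x)\le Ce^{-cx}\qquad(x\ge0).
$$
Thus (2) holds with $c_1=2\log(1/\lambda)$, $c_2=c/2$ and $x_0=\max\{1,(2/c)\log C\}$. ∎

## 4. Proof of Theorem 2

The coordinates of $X$ are finite by Theorem 1 (for $\lambda=0$ they vanish). By (P1), $U=f(X)$ and $V=g(X)$ are square-integrable functions of the i.i.d. field $\omega$. Also $g(T_vX)=V\circ\sigma_v$ almost surely, where $(\sigma_v\omega)_i=\omega_{i+v}$.

Let $U_n$ and $V_n$ be the conditional expectations of $U$ and $V$ given $(\omega_i)_{\|i\|_\infty\le n}$. They have the same means as $U$ and $V$, and converge to them in $L^2$. If $\|v\|_\infty>2n$, then $U_n$ and $V_n\circ\sigma_v$ depend on disjoint sets of sites, so they are independent. Since $\sigma_v$ preserves the law of $\omega$, the Cauchy–Schwarz inequality gives
$$
\begin{aligned}
\big|\mathbb E[U\,(V\circ\sigma_v)]-\mathbb EU\,\mathbb EV\big|
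&=\big|\mathbb E[U\,(V\circ\sigma_v)-U_n\,(V_n\circ\sigma_v)]\big|\\
&\le\|U-U_n\|_2\|V\|_2+\|U\|_2\|V-V_n\|_2 .
\end{aligned}
$$
Letting $\|v\|_\infty\to\infty$ and then $n\to\infty$ proves (3).

Taking $f$ and $g$ to be indicators gives strong mixing. For a translation-invariant set $B$, taking $f=g=\mathbf 1_B$ gives $\mu(B)=\mu(B)^2$, which is ergodicity. ∎

## 5. Two complements

Neither of these is needed for Theorems 1 and 2.

**Inhomogeneous networks.** Take any countable set of sites and weights $a_{ij}\ge0$, with $a_{ii}=1$ and bounded row sums $A_i=\sum_ja_{ij}$. Let queue $i$ have arrival rate $\lambda_i$ and service rate $x_i/\sum_ja_{ij}x_j$. Suppose that $\lambda_iA_i\le\rho<1$ for all $i$. The appendix constructs this network too, with boxes replaced by an exhausting sequence of finite sets and $A$ by $\sup_iA_i$.

Fix $c>0$ and $\theta$ with $\rho e^c<\theta<1$. Put $m_i=\mathbb Ee^{c\xi_i(t)}$ and $m=\sup_im_i$, which is finite because $\lambda_i\le1$. Steps 1–3 at site $i$, with $r=\theta/A_i$, give $(\theta-\rho e^c)m_i\le\theta m^\theta$ for almost every $t$. Taking the supremum over $i$ and letting $t\to\infty$, we obtain
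$$
\sup_i\mathbb E\,e^{cX_i(0)}\le\Big(\frac{\theta}{\theta-\rho e^c}\Big)^{1/(1-\theta)}.
$$

**A sharp constant.** The constant in (1) is crude. In the setting of Theorem 1 it can be improved to
$$
\mathbb E\,e^{cX_i(t)}\le\frac{1-\rho}{1-\rho e^c}. \tag{7}
$$
Equality holds when $a_j=0$ for all $j\ne0$. To prove (7), we replace Steps 2 and 3 by an exponential analogue of [2, Lemma 3.2].

Put $\varphi(x)=e^{cx}-1$, $h(x)=\varphi(x)/x$ with $h(0)=c$, and $H(x)=\int_0^xh$. Since $h$ is increasing, $H$ is convex and $0\le H\le\varphi$. For $x\ge0$ and $y>0$,
$$
\varphi(x)\Big(\frac xy-1\Big)=h(x)(x-y)+h(x)\frac{(x-y)^2}{y}\ge H(x)-H(y).
$$
This also holds for $x=y=0$, with $0/0=0$. Take $x=\xi_0$ and $y=I/A$. Jensen's inequality gives $\mathbb EH(I/A)\le\mathbb EH(\xi_0)$, and hence $A\,\mathbb E[R\varphi(\xi_0)]\ge m-1$.

Step 1, applied to the increasing test function $k\mapsto\varphi(1)+\dots+\varphi(k)$, gives
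$$
\mathbb E[R\varphi(\xi_0)]\le\lambda\,\mathbb E\varphi(\xi_0+1)=\lambda(e^cm-1)
$$
for almost every $t$. Thus $m-1\le\rho(e^cm-1)$, and (7) follows on letting $t\to\infty$.

## Appendix: the model is well defined

We verify (P1) and (P2) for every $\lambda\ge0$. A network started empty at time $s$ is a family of $\mathbb N_0$-valued processes, adapted to the noise, such that
$$
Z_i(t)=\mathcal A_i(s,t]-\#\big\{(\tau,u)\in\mathcal D_i:\ s<\tau\le t,\ u\le R_i(Z(\tau-))\big\}. \tag{8}
$$
Almost surely, all atoms occur at distinct times and all marks $u$ are positive. The sums $\sum_ja_j\mathcal A_{i-j}(s,t]$ have finite mean, so all interference terms are almost surely finite.

**Existence and monotonicity.** Keep only the arrivals that occur after time $s$ at sites in $[-n,n]^d$. The resulting process $X^{s,n}$ is defined jump by jump. If $x\le y$ and $x_i=y_i$, then $R_i(x)\ge R_i(y)$, so no departure can break the order of two such processes. Hence $X^{s,n}$ increases when $n$ increases or $s$ decreases. Its limit $X^s$ as $n\to\infty$ is a measurable function of the noise and satisfies (P2).

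On $[s,t]$, each coordinate is integer-valued, is bounded by its number of arrivals, and can jump only at a fixed finite set of times. Its path therefore equals the limiting path for large $n$. By monotone convergence, $I_i(X^{s,n}(\tau-))$ increases to $I_i(X^s(\tau-))$. So, from some $n$ on, $R_i(X^{s,n}(\tau-))$ decreases to $R_i(X^s(\tau-))$. Each test $u\le R_i$ thus eventually has its limiting outcome, and $X^s$ solves (8).

**Uniqueness.** For integer configurations with finite interference,
$$
|R_i(x)-R_i(y)|\le\sum_ja_j|x_{i-j}-y_{i-j}|.
$$
If $x_i\ne y_i$, the right side is at least $1$. If $x_i=y_i=0$, the left side vanishes. If $x_i=y_i\ge1$, the left side equals $x_i|I_i(x)-I_i(y)|/(I_i(x)I_i(y))$, and the denominator is at least $x_i$.

For two solutions $Z,Z'$ of (8), put $\delta(t)=\sup_i\mathbb E|Z_i(t)-Z_i'(t)|$, which is at most $\lambda(t-s)$. The compensation formula and the last inequality give $\delta(t)\le A\int_s^t\delta(\tau)\,d\tau$. By Gronwall's lemma, $\delta=0$. Equation (8) is covariant under shifts in space and time, so its unique solution is too. This proves (P1).
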